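\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{0.8in}
{\Large Shadow of a rotating black hole in an expanding universe\\[4pt]
for a plasma of arbitrary density profile}
\vskip 0.8in
{\bf ABSTRACT}
\end{center}
Existing formulas for the shadow of a rotating black hole in a cold plasma require the Hamilton--Jacobi equation to separate. We remove this requirement for subextremal Kerr--de Sitter and Kerr black holes. For a smooth plasma depending on all four coordinates, we determine the edge of the shadow to every order in $\omega_p^2/\omega^2$ and prove a bound on the remainder. The leading correction is a single integral along a vacuum light ray. For stationary axisymmetric plasmas we prove two further results that hold at any density. The shadow is enclosed between those of two explicit separable media. Its \'etendue, averaged over inclination, obeys an upper bound that never exceeds the vacuum value and is attained to first order. Examples show effects that separable models cannot produce, including a displacement of the shadow along the projected axis and a memory of past flares.
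\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}

The Event Horizon Telescope has made the shadow of a black hole an object of observation \cite{EHT}. The observations are made with radio waves, and these cross ionized matter on their way out. A comparison of the shadow with theory therefore calls for an understanding of how that matter moves its edge.

In vacuum the edge was found by Synge \cite{Synge} for the Schwarzschild metric and by Bardeen \cite{Bardeen} for the Kerr metric. Grenzebach, Perlick and L\"ammerzahl \cite{GPL} allowed a cosmological constant and an observer at a finite distance. A cold plasma was included for spherical symmetry in \cite{PTB}, for the Kerr metric by Perlick and Tsupko \cite{PT}, and for the Kerr--de Sitter metric by Chowdhuri and Bhattacharyya \cite{CB}. The last two works assume a plasma frequency of the form
\begin{equation}\label{sep}
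\omega_p^2=\frac{f(r)+g(\theta)}{r^2+a^2\cos^2\theta},
\end{equation}
which is the condition for a Carter constant to exist.

Later work has enlarged the class of metrics and observers while keeping this condition. It covers Newman--Janis metrics \cite{BE}, all separable stationary axisymmetric spacetimes \cite{BPB}, moving observers \cite{BGM,DSG}, and expansions of shadow observables in the spin \cite{KG}. The condition is restrictive. It excludes discs of fixed opening angle with a general radial profile, clumps and flares. For $a\ne0$ it even excludes every non-constant density that depends on $r$ alone. Non-separable profiles have been studied by numerical ray tracing \cite{HDL,ZYGC}. First-order responses of the shadow to time-dependent perturbations of the metric have been discussed in \cite{Pantig,LR}. We know of no formula with a controlled error for a general plasma around a rotating black hole.

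In this paper we drop \eqref{sep} and prove three results.
\begin{itemize}
\item Theorem~\ref{T1} gives the edge of the shadow to every order in the density, with a bound on the remainder. The plasma needs no symmetry and may depend on time. The observer may be anywhere between the horizons. The first-order term is given by \eqref{dK} and \eqref{edge}.
\item Theorem~\ref{T2} gives inner and outer bounds on the shadow of a stationary axisymmetric plasma of any density. For the profiles \eqref{sep} with a single potential barrier, the bounds coincide and give the shadow of \cite{PT,CB}.
\item Theorem~\ref{T3} shows that such a plasma can never increase the inclination-averaged \'etendue of the shadow, and bounds the decrease from below. The bound is exact to first order.
\end{itemize}

Several ideas are taken from elsewhere. The persistence of normally hyperbolic invariant manifolds is due to Fenichel \cite{Fenichel}. It was applied to trapped light rays in \cite{WZ,Dyatlov,Hintz,Xue}, and normal hyperbolicity in the whole subextremal Kerr--de Sitter family was proved in \cite{PV}. Our first-order integral is of Melnikov's type \cite{Melnikov}. The proof of Theorem~\ref{T3} adapts the variational principle of transition state theory \cite{Wigner,MacKay}. The proofs below are direct and do not rely on the theorems of these papers.

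Section~\ref{s2} sets up the ray equations, and Section~\ref{s3} collects what we need about the vacuum photon region. The shadow is constructed in Section~\ref{s4} and evaluated for four plasma distributions in Section~\ref{s5}. Section~\ref{s6} treats its area, and Section~\ref{s7} discusses the scope of the results.

\medskip
{\bf Conventions:} The signature is $(-,+,+,+)$ and $G=c=\hbar=1$. A prime denotes $\p_r$. The subscripts $O$ and $p$ on metric functions denote evaluation at the observer and at $(r_p,\theta_O)$, where $r_p$ is the radius of a spherical light ray.

\section{Light rays in a plasma without symmetry}\label{s2}

The Kerr--de Sitter metric is
\begin{equation}
ds^2=-\frac{\Delta_r}{\xi^2\Sigma}\big(dt-a\sin^2\theta\,d\phi\big)^2+\frac{\Sigma}{\Delta_r}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\xi^2\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2 ,
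\end{equation}
where $\alpha=a^2\Lambda/3$, $\xi=1+\alpha$ and
\begin{equation}
\Delta_r=\Big(1-\frac{\Lambda r^2}{3}\Big)(r^2+a^2)-2Mr,\qquad \Delta_\theta=1+\alpha\cos^2\theta,\qquad \Sigma=r^2+a^2\cos^2\theta .
\end{equation}
We take $M>0$ and $\Lambda\ge0$, and assume subextremality: $\Delta_r>0$ between simple zeros $0<r_h<r_c$. For $\Lambda=0$ this means $|a|<M$, and we put $r_c=\infty$.

Rays in a cold non-magnetized plasma are generated by $\frac12(g^{\mu\nu}p_\mu p_\nu+\omega_p^2)$ on its zero set \cite{PerlickBook}. We write
\begin{equation}
\Sigma\,\omega_p^2=\eps\,W(t,r,\theta,\phi)\ge0 .
\end{equation}
Rescaling the momentum shows that small $\eps$ is the same as high frequency. Define
\begin{equation}
\begin{gathered}
E=-\xi p_t,\qquad L=\xi p_\phi,\qquad P=(r^2+a^2)E-aL,\qquad D=L-aE\sin^2\theta,\\
z=\sqrt{\Delta_r}\,p_r,\qquad U=\frac{P^2}{\Delta_r},\qquad K=\Delta_\theta p_\theta^2+\frac{D^2}{\Delta_\theta\sin^2\theta}.
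\end{gathered}
\end{equation}
Future-directed rays have $P>0$, and $P=\Sigma E-aD$ identically. At fixed $E$, the function $K$ is smooth in $\eta=(\theta,\phi,p_\theta,p_\phi)\in T^*S^2$, including at the poles, because $\xi-\Delta_\theta=\alpha\sin^2\theta$.

Multiplying the Hamiltonian by $\Sigma$ only changes the parameter along the rays. We therefore use
\begin{equation}\label{H}
H=\tfrac12\big(z^2-U+K+\eps W\big),\qquad H=0 .
\end{equation}
A dot denotes the derivative with respect to the corresponding parameter $\tau$, which increases to the future and vanishes at the observer. Hamilton's equations give
\begin{align}
&\dot r=\sqrt{\Delta_r}\,z,\qquad \dot z=\tfrac12\sqrt{\Delta_r}\,(U'-\eps\,\p_rW),\qquad \dot E=\tfrac12\eps\xi\,\p_tW,\qquad \dot L=-\tfrac12\eps\xi\,\p_\phi W,\label{eom1}\\
&\dot\theta=\Delta_\theta p_\theta,\qquad \dot t=\xi\Big[\frac{(r^2+a^2)P}{\Delta_r}+\frac{aD}{\Delta_\theta}\Big],\qquad \dot\phi=\xi\Big[\frac{aP}{\Delta_r}+\frac{D}{\Delta_\theta\sin^2\theta}\Big],\label{eom2}
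\end{align}
and $\dot K=\frac12\eps\{K,W\}$. In general none of $E,L,K$ is conserved, but each changes at a rate $O(\eps)$.

\section{Photon region}\label{s3}

In this section $\eps=0$. The facts collected here are essentially known \cite{GPL,PV}. They follow quickly from one convexity property. Put $x=r^2$ and $s=\sqrt{\Delta_r}$.

\begin{lemma}\label{L1}
Between the horizons $s_{xx}<0$.
\end{lemma}
\begin{proof}
Write $\Delta_r=\Delta(x)=-\Lambda x^2/3+(1-\alpha)x-2M\sqrt x+a^2$. Then $4s^3s_{xx}=2\Delta\Delta_{xx}-\Delta_x^2$. This expression is negative at $r_h$. Its $x$-derivative is $2\Delta\Delta_{xxx}=-3M\Delta/(2r^5)<0$.
\end{proof}

{\bf (a) The radial potential.} Suppose that $U=(P/s)^2$ has a critical point $r_p$ with $P(r_p)>0$, and put $K_c=U(r_p)$. Since $P$ is linear in $x$, it is proportional to a tangent line of $s$:
\begin{equation}\label{tangent}
P=\sqrt{K_c}\,\big[s(x_p)+s_x(x_p)(x-x_p)\big].
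\end{equation}
By Lemma~\ref{L1}, $P>\sqrt{K_c}\,s$ for $x\ne x_p$, and $(P/s)_{xx}=-Ps_{xx}/s^2>0$ at $x_p$. So $P>0$ throughout, and $r_p$ is a nondegenerate minimum and the only critical point of $U$.

The pairs $(E,L)$ for which this happens form an open set $\cC$, on which $r_p$ and $K_c$ are smooth. On $\cC$ the functions
\begin{equation}\label{y}
y=\operatorname{sgn}(r-r_p)\sqrt{U-K_c},\qquad \kappa=\sqrt{\Delta_r}\,y'
\end{equation}
are smooth in $(r,E,L)$, and $\kappa>0$. The spherical light rays are those with $r=r_p$ and $K=K_c$.

\medskip
{\bf (b) Turning points.} Where $z=0$ we have $P=\sqrt K s$. Using $E=(P+aD)/\Sigma$ we find
\begin{equation}\label{b}
U_x=\frac{2K}{s\Sigma}\Big(b+\frac{aD}{\sqrt K}\Big),\qquad b(r,\theta)=s-\Sigma s_x=\frac{4r\Delta_r-\Sigma\Delta_r'}{4r\sqrt{\Delta_r}} .
\end{equation}
Since $b_x=-\Sigma s_{xx}>0$, the function $b$ increases from $-\infty$ to $+\infty$ between the horizons. Also $|D|\le\sqrt{K\Delta_\theta}\sin\theta$. The photon region is therefore the compact set $|b|\le|a|\sqrt{\Delta_\theta}\sin\theta$. At a turning point, $U'<0$ below this region and $U'>0$ above it.

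\medskip
{\bf (c) The polar motion.} The variable $\mu=\cos\theta$ obeys
\begin{equation}\label{duff}
\dot\mu^2+A\mu^2+B\mu^4=K-(L-aE)^2,\qquad \ddot\mu=-A\mu-2B\mu^3,
\end{equation}
with $A=(1-\alpha)K+2aE(L-aE)$ and $B=\alpha K+a^2E^2\ge0$. On a spherical ray, \eqref{tangent} gives $E=\sqrt K s_x$ and $a(aE-L)=\sqrt K(s-xs_x)$ at $x_p$. Hence
\begin{equation}\label{Apos}
A=K\Big(\frac{M}{r_p}+\frac{2\Lambda r_p^2}{3}\Big)+2r_p^2E^2>0 .
\end{equation}
Whenever $A>0$, the solution of \eqref{duff} is
\begin{equation}\label{cn}
\mu=\mu_0\operatorname{cn}(\Omega\tau+\text{const},k),\qquad \Omega^2=A+2B\mu_0^2,\qquad k^2=B\mu_0^2/\Omega^2 ,
\end{equation}
where $A\mu_0^2+B\mu_0^4=K-(L-aE)^2$. Its period
\begin{equation}\label{period}
T=4\int_0^{\pi/2}\big[A+B\mu_0^2(1+\sin^2\chi)\big]^{-1/2}d\chi
\end{equation}
is a smooth function of $(E,\eta)$, also at $\mu_0=0$, because $\mu_0^2$ is.

\section{Constructing the shadow}\label{s4}

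Fix radii $r_1<r_2$ between the horizons, with the observer and the whole photon region strictly between them. They may be as close to the horizons as we wish. We assume that $W$ is smooth near the slab $r_1\le r\le r_2$ and that it and each of its derivatives are bounded there, uniformly in $t$.

We call a direction on the sky \emph{dark} if its ray, followed into the past, reaches $r_1$ first, and \emph{bright} if it reaches $r_2$ first. The shadow is the set of dark directions. The formula for its edge will not depend on $r_1$ or $r_2$.

\medskip
{\bf The observer's sky:} We use the Carter tetrad, as in \cite{GPL,CB}. Let $\omega$ be the observed frequency and $n_O=(1-\omega_p^2/\omega^2)^{1/2}$ the refractive index at the observer. Celestial angles $(\vartheta,\psi)$ and the quantity $q=n_O\sin\vartheta$ are defined by the following relations at the observer:
\begin{equation}\label{sky}
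\begin{gathered}
P=\sqrt{\Sigma\Delta_r}\,\omega,\qquad z=\sqrt\Sigma\,\omega\, n_O\cos\vartheta,\\
\sqrt{\Delta_\theta}\,p_\theta=\sqrt\Sigma\,\omega\,q\cos\psi,\qquad D=\sqrt{\Sigma\Delta_\theta}\,\sin\theta\;\omega\,q\sin\psi .
\end{gathered}
\end{equation}
Thus $K=\Sigma_O\omega^2q^2$, and $\vartheta=0$ looks toward the black hole. The central quantity of our construction is
\begin{equation}
u=z-y(r,E,L).
\end{equation}
In vacuum, $u=0$ describes the rays that tend to a spherical ray in the past. By \eqref{b} and \eqref{tangent}, there is exactly one such direction $\vartheta_0(\psi)$ for each $\psi$. It is given by
\begin{equation}\label{vac}
b(r_p,\theta_O)=-a\sqrt{\Delta_\theta}\sin\theta_O\sin\psi,\qquad
\sin\vartheta_0=\frac{4r_p\sqrt{\Delta_p\Delta_O}}{4r_p\Delta_p+(r_O^2-r_p^2)\Delta_p'} ,
\end{equation}
where $\Delta_p=\Delta_r(r_p)$, $\Delta_O=\Delta_r(r_O)$, and $\cos\vartheta_0$ has the sign of $r_O-r_p$. This is the curve of \cite{GPL}.

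We also need the derivative of $J=K-K_c(E,L)$ across this curve. At fixed $\omega$ and $\psi$, both $J$ and $y$ depend on $\vartheta$ and $n_O$ only through $q$. With $\Sigma=\Sigma(r,\theta_O)$ we have
\[
P(r)=\frac{\Sigma}{\Sigma_O}P_O+aD\Big(\frac{\Sigma}{\Sigma_O}-1\Big),
\]
where $P_O$ is fixed and $D\propto q$. Since $U'(r_p)=0$, we obtain at $J=0$
\begin{equation}\label{Gamma}
q\,\p_qJ=\frac{2K_c}{\Gamma},\qquad \Gamma=\frac{\Sigma_OP(r_p)}{\Sigma_pP_O}=\frac{\Sigma_O}{\Sigma_p}\,\frac{4r_p\Delta_p}{4r_p\Delta_p+(r_O^2-r_p^2)\Delta_p'}>0 .
\end{equation}
In vacuum $J=-u(z+y)$, so on the curve \eqref{vac}
\begin{equation}\label{trans}
\p_\vartheta u=-\sqrt{K_c}/\Gamma<0 .
\end{equation}
If $\cos\vartheta_0=0$, this follows directly from \eqref{sky}, since $y$ is then stationary in $\vartheta$ and $\Gamma=1$.

\medskip
{\bf An exact equation:} Now let $\eps>0$. Using $U'=2yy'$ in \eqref{eom1} gives
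\[
\dot z=\kappa y-\tfrac12\eps\sqrt{\Delta_r}\,\p_rW,\qquad \dot y=\kappa z+y_E\dot E+y_L\dot L .
\]
Subtracting, we find
\begin{equation}\label{udot}
\dot u=-\kappa u+\eps F,\qquad F=-\tfrac12\big(\sqrt{\Delta_r}\,\p_r+\xi y_E\,\p_t-\xi y_L\,\p_\phi\big)W .
\end{equation}
We use $u$ as a coordinate in place of $p_r$, and denote the remaining coordinates by $w=(t,r,E,\eta)$. Neither $\kappa$ nor $F$ depends on $u$. Among the equations for $w$, only the one for $r$ contains $u$. So $w$ moves along the vector field
\begin{equation}\label{wdot}
Y+u\sqrt{\Delta_r}\,\p_r+\eps Z,\qquad Z=-\tfrac12\big(\p_tW\,\p_{p_t}+\p_\theta W\,\p_{p_\theta}+\p_\phi W\,\p_{p_\phi}\big),
\end{equation}
where $Y$ is the vacuum vector field with $z$ replaced by $y$. Equations \eqref{udot} and \eqref{wdot} hold for every value of $H$.

Consider the values of $(E,L,K)$ taken by vacuum spherical rays with $K$ in a compact interval of $(0,\infty)$, large enough to cover the curves \eqref{vac} of interest. Let $\cV$ be a compact neighbourhood of these values on which
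\[
(E,L)\in\cC,\qquad r_1<r_p<r_2,\qquad K>0,\qquad A>0 .
\]
Such a neighbourhood exists by (b) and \eqref{Apos}. Let $\cN$ be the set of $w$ with $r\in[r_1,r_2]$ and $(E,L,K)\in\cV$. It is compact up to translations in $t$, so $\kappa\ge3\kappa_0$ on $\cN$ for some $\kappa_0>0$. Let $\Psi_\tau$ be the flow of $Y$.

\begin{lemma}\label{L2}
For $\tau\le0$ the flow $\Psi_\tau$ maps $\cN$ into itself, and each of its derivatives with respect to the initial point grows at most polynomially in $|\tau|$. If a function $G$ and all its derivatives are bounded on $\cN$, the same is true of
\begin{equation}\label{I}
\cI G(w)=\int_{-\infty}^0\exp\Big(-\int_\tau^0\kappa(\Psi_{\tau'}w)\,d\tau'\Big)\,G(\Psi_\tau w)\,d\tau ,
\end{equation}
and $(Y+\kappa)\,\cI G=G$.
\end{lemma}

\begin{proof}
The flow conserves $E,L,K$ and obeys $\dot y=\kappa y$. So $r$ tends monotonically to $r_p$ in the past, with $|y|\le Ce^{-3\kappa_0|\tau|}$, and $\cN$ is preserved.

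Take $y$ as the radial coordinate. The coefficient of its variational equation is $\p_y(\kappa y)\ge3\kappa_0-C'e^{-3\kappa_0|\tau|}$. The homogeneous solutions therefore decay exponentially into the past. By induction on the order, all derivatives of $r(\tau)$ with respect to the initial data are bounded.

Let $\Phi_\tau$ be the Hamiltonian flow of $K/2$ on $T^*S^2$ at fixed $E$, and let $R_\beta$ be the rotation by $\beta$ about the axis. After the time $T$ of \eqref{period}, the pair $(\mu,\dot\mu)$ returns to its initial value. Together with $L$ and $K$, this pair fixes $\eta$ up to a rotation. Hence $\Phi_T\eta=R_\beta\eta$ for some $\beta$. Since $K>0$, the point $\eta$ is not the zero covector at a pole, and the rotations act freely. So $\beta$ is a smooth function of $(E,\eta)$ modulo $2\pi$. For every integer $j$,
\[
\Phi_\tau\eta=R_{j\beta}\,\Phi_{\tau-jT}\,\eta .
\]
Choose $j$ with $|\tau-jT|\le T$ at the point under consideration. Each differentiation of this identity costs at most a factor $O(1+|j|)=O(1+|\tau|)$.

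By \eqref{eom2}, the full angular motion is $\Phi_\tau$ followed by a rotation through $\xi a\int P\Delta_r^{-1}d\tau$. This angle and $t(\tau)$ are integrals of smooth functions of quantities already controlled. This proves the polynomial bounds.

Every derivative of the integrand in \eqref{I} is now bounded by a polynomial times $e^{-3\kappa_0|\tau|}$, so we may differentiate under the integral. Differentiating $\cI G(\Psi_\tau w)$ at $\tau=0$ gives the last claim.
\end{proof}

{\bf The edge of the shadow:} A graph $u=S(w)$ is invariant under \eqref{udot} and \eqref{wdot} when
\begin{equation}\label{inv}
\big(Y+\kappa+S\sqrt{\Delta_r}\,\p_r+\eps Z\big)S=\eps F .
\end{equation}
We solve this order by order with $S=\sum_{n\ge1}\eps^nS_n$:
\begin{equation}\label{rec}
\boxed{\;S_1=\cI F,\qquad S_n=-\,\cI\Big(ZS_{n-1}+\sqrt{\Delta_r}\sum_{j=1}^{n-1}S_j\,\p_rS_{n-j}\Big)\quad(n\ge2).\;}
\end{equation}
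By Lemma~\ref{L2}, each $S_n$ is bounded on $\cN$ together with all its derivatives. The recursion involves only differentiation and integration along the vacuum flow.

\begin{theorem}\label{T1}
For each $N\ge1$ there are $\eps_0,C>0$ such that the following holds for $0<\eps<\eps_0$. The equation
\begin{equation}\label{main}
u=\eps S_1+\dots+\eps^NS_N ,
\end{equation}
evaluated with \eqref{sky}, has a unique solution $\vartheta=\vartheta_N(\psi)$ near $\vartheta_0(\psi)$, and this solution is smooth. Every direction with $\vartheta<\vartheta_N(\psi)-C\eps^{N+1}$ is dark. Every direction with $\vartheta>\vartheta_N(\psi)+C\eps^{N+1}$ is bright. The constants are uniform in $t_O,\theta_O,\phi_O$, for $r_O$ in a compact subset of $(r_1,r_2)$ and $\omega$ in a compact subset of $(0,\infty)$.
\end{theorem}

\begin{proof}
Put $S^{(N)}=\sum_{n\le N}\eps^nS_n$ and $\sigma=u-S^{(N)}$. Choose a strip of the sky around the curve \eqref{vac}, independent of $\eps$. By \eqref{trans}, if the strip is thin and $\eps$ is small, then $\p_\vartheta\sigma$ is negative and bounded away from zero on it. We also arrange that the initial values of $(E,L,K)$ on the strip lie a fixed distance inside $\cV$. The implicit function theorem gives $\vartheta_N$.

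\emph{Directions in the strip.} The function $S^{(N)}$ satisfies \eqref{inv} up to a remainder bounded by $C_1\eps^{N+1}$. So, as long as a ray stays in $\cN$,
\begin{equation}
\dot\sigma=-\big(\kappa+\sqrt{\Delta_r}\,\p_rS^{(N)}\big)\sigma+\mathcal R,\qquad |\mathcal R|\le C_1\eps^{N+1}.
\end{equation}
For small $\eps$ the bracket is at least $2\kappa_0$. Suppose that $|\sigma(0)|>C_1\eps^{N+1}/\kappa_0$. Then $\sigma$ keeps its sign into the past, and $|\sigma(\tau)|\ge|\sigma(0)|e^{\kappa_0|\tau|}$.

On the other hand, $z^2=U-K-\eps W$ and $y$ are bounded on $\cN$, and hence so is $\sigma$. The ray must therefore leave $\cN$ within a time $|\tau|=O(\log\eps^{-1})$. In that time $(E,L,K)$ changes by $O(\eps\log\eps^{-1})$ and stays inside $\cV$. So the ray leaves through $r_1$ or $r_2$.

There is a $c>0$ such that, on $\cN$, we have $y\le-c$ at $r_1$ and $y\ge c$ at $r_2$. A ray followed backward that first reaches $r_1$ has $z\ge0$ there. It thus has $u\ge c$, and $\sigma>0$ for small $\eps$. In the same way $\sigma<0$ on first reaching $r_2$. So the direction is dark if $\sigma(0)>C_1\eps^{N+1}/\kappa_0$ and bright if $\sigma(0)<-C_1\eps^{N+1}/\kappa_0$. The bound on $\p_\vartheta\sigma$ converts this into the stated inequalities for $\vartheta$.

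\emph{Directions outside the strip.} By (a), a vacuum ray cannot oscillate between two turning points. If it stays in the slab for all $\tau<0$, it therefore tends to a spherical ray and has $u=0$. Every other vacuum ray leaves the slab in finite time, and by (b) it does so transversally.

It follows that the vacuum outcome is locally constant off the curve \eqref{vac}. It is dark for $\vartheta<\vartheta_0$ and bright for $\vartheta>\vartheta_0$, as the directions $\vartheta=0,\pi$ show. The complement of the open strip is compact, so the exit times there are bounded. The plasma changes the equations and the initial data by $O(\eps)$, uniformly in $t_O$. For small $\eps$ the perturbed ray leaves through the same sphere.

All the choices above can be made uniformly on the stated compact sets.
\end{proof}

{\bf The first-order formula:} Along the flow of $Y$, the exponential in \eqref{I} equals $y(\tau)/y(0)$. Differentiating $y^2=U(r)-U(r_p)$ gives
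\[
yy_E=\Big[\frac{(r^2+a^2)P}{\Delta_r}\Big]^{r}_{r_p},\qquad yy_L=-a\Big[\frac{P}{\Delta_r}\Big]^{r}_{r_p},
\]
where $[h]_{r_p}^r=h(r)-h(r_p)$. Moreover, $H=0$ reads $K_c-K-\eps W=u(u+2y)$. Inserting $u=\eps S_1+O(\eps^2)$, we find that on the edge of the shadow
\begin{equation}\label{Kedge}
K=K_c(E,L)+\eps\,\delta K+O(\eps^2),
\end{equation}
where
\begin{equation}\label{dK}
\boxed{\;\delta K=-W_O+\int_{-\infty}^0\Big(\dot r\,\p_rW+\xi\Big[\frac{(r^2+a^2)P}{\Delta_r}\Big]^{r}_{r_p}\p_tW+\xi a\Big[\frac{P}{\Delta_r}\Big]^{r}_{r_p}\p_\phi W\Big)d\tau .\;}
\end{equation}
The integral runs along the vacuum ray with direction $(\vartheta_0(\psi),\psi)$. Its three coefficients are the velocity of that ray minus the velocity of the limiting spherical ray at the same $\eta$. They decay exponentially into the past.

By \eqref{Gamma}, the edge is given by
\begin{equation}\label{edge}
\boxed{\;n_O\sin\vartheta=\sin\vartheta_0\Big(1+\eps\,\frac{\Gamma\,\delta K}{2K_c}\Big)+O(\eps^2).\;}
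\end{equation}
This fixes $\vartheta$ to first order wherever $\cos\vartheta_0\ne0$. In particular it does so for all $\psi$ when $r_O$ exceeds every radius in the photon region. At the remaining points one uses \eqref{main}.

If $W=W(r,\theta)$, or if $a=0$ and $W$ is merely stationary, \eqref{dK} reduces to
\begin{equation}\label{dKstat}
\delta K=-W_O+\int_{r_p}^{r_O}\p_rW\,dr ,
\end{equation}
with the integrand evaluated along the ray. Since \eqref{main} is a condition on the wave covector, it applies to any other observer at the same event after a Lorentz transformation. This includes an observer comoving with the expansion, as long as $r_O<r_c$.

\medskip
{\bf Bounds at any density:} Let $W=W(r,\theta)$ be arbitrary, and set $\eps=1$. Then $E$ and $L$ are conserved. By \eqref{eom1}, the quantity $Q=K+W=U-z^2$ obeys
\begin{equation}\label{Qdot}
\dot Q=\dot r\,\p_rW .
\end{equation}
Define $f_\pm(r)$ and $V_\pm(r)$ by
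\begin{equation}
f_+'=\max_\theta\p_rW,\qquad f_-'=\min_\theta\p_rW,\qquad f_\pm(r_O)=0,\qquad V_\pm=U-f_\pm .
\end{equation}

\begin{theorem}\label{T2}
Let $W=W(r,\theta)\ge0$ be smooth and of any size, and consider a ray arriving at the observer.
\begin{enumerate}
\item[(i)] If $z_O>0$ and $Q_O<\min_{[r_1,r_O]}V_-$, its direction is dark.
\item[(ii)] Suppose that $V_+'>0$ on $(r_+,r_2]$ for some $r_+\in[r_1,r_O)$. If $z_O\le0$ or $Q_O>V_+(r_+)$, its direction is bright.
\end{enumerate}
\end{theorem}

\begin{proof}
Follow the ray backward. While $z>0$ the radius decreases, and integrating \eqref{Qdot} gives
\begin{equation}\label{sandwich}
V_-(r)-Q_O\le z^2\le V_+(r)-Q_O .
\end{equation}
In case (i), $z$ is bounded away from zero, so the ray reaches $r_1$.

In case (ii), the ray stays in $r\ge r_++\delta$ for some $\delta>0$ as long as $z>0$, by the upper bound in \eqref{sandwich}. On $[r_++\delta,r_2]$ we have $\dot z\ge\frac12\sqrt{\Delta_r}\,V_+'\ge c>0$. So, going backward, $z$ decreases at a rate of at least $c$. It becomes negative and stays negative, and the ray reaches $r_2$.
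\end{proof}

The two criteria are those of the separable media $f_\pm(r)+W(r_O,\theta)$. Suppose that $r_+$ in (ii) can be taken at the minimum of $V_+$, as happens when $V_+$ has a single minimum below $r_O$. Let $r_-$ minimize $V_-$. The range of $Q_O$ left undecided then has length at most
\begin{equation}\label{gap}
V_+(r_-)-V_-(r_-)=\int_{r_-}^{r_O}(f_+'-f_-')\,dr\le\int_{r_-}^{r_O}\!\!\int_0^\pi|\p_r\p_\theta W|\,d\theta\,dr .
\end{equation}
This vanishes for the profiles \eqref{sep}. Theorem~\ref{T2} then gives the exact shadow of \cite{PT,CB}.

\section{The shadow for specific plasma distributions}\label{s5}

To draw the shadow to first order one proceeds as follows.
\begin{itemize}
\item Choose the observer and $\omega$. For each $\psi$, find $r_p$ and $\vartheta_0$ from \eqref{vac}, and find $E$ and $L$ from \eqref{sky} with $n_O=1$.
\item Obtain the vacuum ray from $d\tau=dr/(\sqrt{\Delta_r}\,y)$, together with \eqref{cn} and \eqref{eom2}.
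\item Evaluate \eqref{dK} along this ray and insert the result in \eqref{edge}.
\end{itemize}
In the following cases $r_O$ exceeds every radius in the photon region.

\medskip
{\bf Case I: separable plasma.} For $W=f(r)+g(\theta)$, equation \eqref{dKstat} gives $\delta K=-f(r_p)-g(\theta_O)$. The recursion \eqref{rec} can be integrated by hand:
\[
2yS_1=f(r_p)-f(r),\qquad 2yS_2+S_1^2=\frac{f'(r_p)^2}{2U''(r_p)} .
\]
Hence, on the edge,
\begin{equation}
K+\eps g(\theta_O)=K_c-\eps f(r_p)-\eps^2\frac{f'(r_p)^2}{2U''(r_p)}+O(\eps^3).
\end{equation}
The right side is the expansion of $\min_r(U-\eps f)$, in agreement with \cite{PT,CB}.

\medskip
{\bf Case II: a radial profile.} Let $\omega_p^2=\eps h(r)$, so that $W=(r^2+a^2\mu^2)h(r)$. For $a\neq0$ and non-constant $h$ this is not separable; it was treated numerically in \cite{HDL}. Equation \eqref{dKstat} gives
\begin{equation}
\delta K=-r_p^2h(r_p)-a^2\cos^2\theta_O\,h(r_O)+a^2\int_{r_p}^{r_O}\mu^2\,h'(r)\,dr ,
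\end{equation}
with $\mu$ from \eqref{cn}.

Now let $h'\le0$ and $\eps=1$. Up to constants, $f_+=r^2h$ and $f_-=(r^2+a^2)h$. By Theorem~\ref{T2}, a direction with $z_O>0$ is
\begin{equation}\label{radial}
\begin{aligned}
&\text{dark if}&K-a^2\sin^2\theta_O\,h(r_O)&<\min_r\big[U-(r^2+a^2)h\big],\\
&\text{bright if}&K+a^2\cos^2\theta_O\,h(r_O)&>\min_r\big[U-r^2h\big].
\end{aligned}
\end{equation}
The minima are taken over $[r_1,r_O]$. The second line assumes that $U-r^2h$ has positive derivative from its minimum, lying below $r_O$, out to $r_2$.

For the free-fall profile $h=\omega_c^2(M/r)^{3/2}$ \cite{Shapiro} we have $r^2h=\omega_c^2\sqrt{M^3r}$. This is the separable substitute used in \cite{PT} and in Case~III of \cite{CB}. Under the stated assumption, the substitute thus gives an outer bound on the true shadow for an equatorial observer, at any density. The first line of \eqref{radial} supplies an inner bound.

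\medskip
{\bf Case III: a shell concentrated toward the poles.} Let $a=0$ and $W=h(r)\cos^2\theta$, where $h\ge0$ is nonzero and supported strictly between $3M$ and $r_O$. The vacuum ray lies in a plane. Let $\chi$ be the angle it sweeps out, measured backward from the observer. Then $v=M/r$ obeys $(dv/d\chi)^2=2(v-\frac13)^2(v+\frac16)$ for every $\Lambda$, so
\begin{equation}
\begin{gathered}
\chi(r)=2\operatorname{artanh}\sqrt{\tfrac13+\tfrac{2M}{r}}-2\operatorname{artanh}\sqrt{\tfrac13+\tfrac{2M}{r_O}},\\
\mu=\cos\theta_O\cos\chi+\sin\theta_O\cos\psi\sin\chi .
\end{gathered}
\end{equation}
Integrating \eqref{dKstat} by parts gives $\delta K=\int_0^\infty h\,\p_\chi(\mu^2)\,d\chi$, that is,
\begin{equation}\label{shell}
\delta K=\big(\sin^2\theta_O\cos^2\psi-\cos^2\theta_O\big)\int_0^\infty h\sin2\chi\,d\chi+\sin2\theta_O\cos\psi\int_0^\infty h\cos2\chi\,d\chi .
\end{equation}
Here $\Gamma=n_O=1$. If the shell lies outside $r=8M$, then $0<\chi<\pi/4$ on it and both integrals are positive. This has two consequences.
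\begin{enumerate}
\item An equatorial observer sees the shadow \emph{enlarged} along the projected axis. This happens although the plasma vanishes both at the photon sphere and at the observer.
\item An observer with $\sin2\theta_O\ne0$ sees the shadow \emph{displaced} along the projected axis, through the term proportional to $\cos\psi$. A separable plasma cannot do this. Its criterion contains $p_\theta$ only through $p_\theta^2$, so its shadow is symmetric under $\psi\to\pi-\psi$.
\end{enumerate}

{\bf Case IV: a flare.} Let $a=0$, and let $W=W(t,r)$ vanish outside a bounded interval of $t$. Along the vacuum ray,
\[
r-3M=c\,e^{-\lambda(t_O-t)}+O\big(e^{-2\lambda(t_O-t)}\big),\qquad \lambda=\frac{\sqrt{1-9\Lambda M^2}}{3\sqrt3\,M},
\]
where $c>0$ depends on $r_O$. The coefficient of $\p_tW$ in \eqref{dK} is $E[r^4/\Delta_r]_{3M}^r=O((r-3M)^2)$, because $r^4/\Delta_r$ is stationary at $3M$. For late observation times, therefore,
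\begin{equation}
\delta K=\lambda c\,e^{-\lambda t_O}\int e^{\lambda t}\,\p_rW(t,3M)\,dt+O\big(e^{-2\lambda t_O}\big).
\end{equation}
The edge remembers the flare after the plasma has gone. The memory fades at the Lyapunov rate $\lambda$ of the photon sphere.

\section{Observables for the shadow}\label{s6}

Case~III shows that a plasma can enlarge the shadow for some observers. We now show that it cannot do so on average, if the area is measured in momentum space.

Let $W=W(r,\theta)\ge0$ and fix $E>0$. Suppose that $r_O$ exceeds every radius in the photon region and that $\Delta_r(r_O)>a^2$. The second condition implies $\alpha<1$ and makes $\p_t$ timelike on the whole sphere $r=r_O$. Each direction on the sky then corresponds to one null covector with the given $E$.

We place the sources on this sphere. That is, a ray counts as dark only if, followed backward, it reaches $r_1$ without returning to $r_O$. This discards rays reflected by plasma behind the observer. For small $\eps$ there are no such rays, by the strict inequality in (b), and the convention agrees with that of Section~\ref{s4}.

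Let $\cD\subset T^*S^2$ be the set of $\eta$ belonging to dark rays with $z_O>0$. Define
\begin{equation}
\cA(\theta_O)=\frac{1}{E^2\sin\theta_O}\int_{\cD}dp_\theta\,dp_\phi,\qquad \langle\cA\rangle=\frac12\int_0^\pi\cA\sin\theta_O\,d\theta_O ,
\end{equation}
where the first integral is taken at the observer's position. For $\Lambda=0$ and a distant observer in vacuum, $\cA$ is the area of the shadow on Bardeen's screen. In general it is an \'etendue. For example, when $a=0$ it equals $(r_On_O\omega/E)^2$ times the projected solid angle of the shadow.

\begin{theorem}\label{T3}
For every $\eps\ge0$,
\begin{equation}\label{area}
\langle\cA\rangle\le\frac{1}{\xi E^2}\int dL\int_0^\pi\frac{d\theta}{\sqrt{\Delta_\theta}}\Big[K_c-\eps W(r_p,\theta)-\frac{D^2}{\Delta_\theta\sin^2\theta}\Big]_+^{1/2}\le\langle\cA\rangle_{\rm vacuum}.
\end{equation}
Here $[\,\cdot\,]_+$ is the positive part, $r_p$ and $K_c$ are the vacuum functions of $(E,L)$, and $L$ runs over $(E,L)\in\cC$. As $\eps\to0$, the two sides of the first inequality differ by $O(\eps^2)$.
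\end{theorem}

\begin{proof}
Fix $L\ne0$. Let $\cD_L$ be the corresponding slice of $\cD$ in the $(\theta,p_\theta)$ plane, and suppose it is not empty.

A dark ray visits every radius in $[r_1,r_O]$, so $P>0$ on this interval. Let $\rho$ minimize $U$ there. At $r=\rho$ the ray has $K\le U(\rho)$. By increasing $|p_\theta|$ we obtain a vacuum covector with $z=0$ at $\rho$. By (b), we would have $U'(\rho)<0$ if $\rho=r_1$ and $U'(\rho)>0$ if $\rho=r_O$. Both contradict minimality. Hence $(E,L)\in\cC$ and $\rho=r_p\in(r_1,r_O)$.

Follow each ray of $\cD_L$ backward until it first meets $r=r_p$, and record $(\theta,p_\theta)$ there. A meeting with $z=0$ lies in the set $K+\eps W(r_p,\theta)=K_c$. This set is contained in countably many smooth curves, so the corresponding rays form a null subset of $\cD_L$.

On the rest of $\cD_L$ we have a Poincar\'e map between transversal sections of a Hamiltonian flow on a fixed level of $H$. It preserves $dp_\theta\wedge d\theta$. It is injective, because the original point is recovered as the next meeting of the ray with $r=r_O$. Since $z^2\ge0$, its image lies in $K+\eps W(r_p,\theta)\le K_c$. Therefore
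\[
|\cD_L|\le2\int_0^\pi\frac{d\theta}{\sqrt{\Delta_\theta}}\Big[K_c-\eps W(r_p,\theta)-\frac{D^2}{\Delta_\theta\sin^2\theta}\Big]_+^{1/2}.
\]
Now $\langle\cA\rangle=(2\xi E^2)^{-1}\int|\cD_L|\,dL$, which proves the first inequality. In vacuum every $\eta$ with $K<K_c$ is dark, so equality holds at $\eps=0$. Since $W\ge0$, the second inequality follows.

For the last claim, regard $J=K-K_c$ as a function on $T^*S^2$. Its zero set is compact, and it is a regular level set by \eqref{trans}. Let $d\varrho=\delta(J)\,d\theta\,d\phi\,dp_\theta\,dp_\phi$. By Theorem~\ref{T1} and \eqref{Kedge},
\[
\operatorname{Vol}\cD=\operatorname{Vol}\{J<0\}+\eps\int\delta K\,d\varrho+O(\eps^2).
\]
In the integral \eqref{dKstat}, the radius $r(\tau)$ depends on $\eta$ only through $L$, while the polar angle is that of $\Phi_\tau\eta$. The flow $\Phi_\tau$ preserves both $L$ and $\varrho$. After integration against $\varrho$, we may therefore replace $\Phi_\tau\eta$ by $\eta$ at each $\tau$. The radial integral can then be done, and
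\begin{equation}\label{sumrule}
\int\delta K\,d\varrho=-\int W(r_p,\theta)\,d\varrho .
\end{equation}
The right side is also the first-order term of $\operatorname{Vol}\{J+\eps W(r_p,\theta)\le0\}$. Dividing these volumes by $4\pi E^2$ gives the two sides of the first inequality in \eqref{area}.
\end{proof}

The bound involves only the plasma inside the vacuum photon region. To first order, plasma elsewhere merely moves shadow area from one inclination to another. One sees this in \eqref{shell}, whose average over $\psi$ and over the sphere of observers is zero.

For $a=0$ the integral over $L$ is elementary, and
\begin{equation}
\langle\cA\rangle\le\frac{27\pi M^2}{1-9\Lambda M^2}\,\Big\langle\Big[1-\frac{(1-9\Lambda M^2)\,\omega_p^2(3M,\theta)}{3E^2}\Big]_+\Big\rangle ,
\end{equation}
where the average on the right is taken over the photon sphere.

It was observed in \cite{CB} that a homogeneous plasma enlarges the Kerr--de Sitter shadow. This is consistent with \eqref{area}, since the \'etendue contains the factor $n_O^2$. For $\omega_p^2=\eps\omega_c^2$, equation \eqref{dKstat} gives $\delta K=-\omega_c^2\Sigma_p<0$. So, to first order, $n_O\sin\vartheta$ decreases along the whole edge, and the enlargement comes from the refractive index at the observer.

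\section{Discussion}\label{s7}

The edge of the shadow can be calculated without a Carter constant. The radial instability of the photon region damps the influence of a ray's distant past exponentially, while nearby vacuum rays separate only polynomially in the other directions. This makes every term of \eqref{rec} finite, for every subextremal spin and cosmological constant. It also explains why no symmetry of the plasma is needed. A ray whose fate is decided at order $\eps^{N+1}$ leaves after a time of order $\log\eps^{-1}$, before $E$, $L$ and $K$ can drift appreciably.

The results have limits. The expansion of Theorem~\ref{T1} is asymptotic. We have not proved that it converges or given a numerical value of $\eps_0$, and we do not exclude structure in the edge on scales smaller than every power of $\eps$. Theorems~\ref{T2} and~\ref{T3} hold at any density, but they assume stationarity and axial symmetry, and for a non-separable plasma they give bounds and not the exact curve. Extremal black holes, magnetized plasmas, absorption and observers beyond the cosmological horizon are not covered.

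Since \eqref{dK} is linear in the density, it can be applied directly to a smooth time-dependent model of an accretion flow. It also expresses the correlations of the edge in terms of the correlations of a fluctuating plasma. It would be interesting to determine how much of the density can be recovered from the edge when it is observed over time and at several frequencies.

\end{document}
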